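\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\leqf}{\leq^{\operatorname{fin}}}
\newcommand{\lft}{<_{\operatorname{L}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\po}{\mathsf{PO}}
\newcommand{\wpo}{\mathsf{WPO}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\Kriz}{K\v{r}\'{i}\v{z}}

\title[The uniform Kruskal-Friedman theorem and $\Pi^1_1$-recursion]{The uniform Kruskal-Friedman theorem\\ and $\Pi^1_1$-recursion: a short proof}
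\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The uniform Kruskal-Friedman theorem says that recursive data types with labels from an ordinal~$\nu$ are well partially ordered under H.~Friedman's gap condition. For infinite~$\nu$, A.~Freund has shown that it is equivalent to $\Pi^1_1$-recursion along~$\nu$, over $\mathsf{RCA}_0$ with the chain antichain principle. One direction of his proof depends on an ordinal analysis of iterated admissible sets, and the other on a transfinite succession of bad sequences. We give short and direct proofs of both directions, which need neither of these tools. They cover finite~$\nu>0$ as well, and they show that the minimal bad sequence principle of I.~\Kriz{} has the same strength in its original form.
\end{abstract}

\keywords{Kruskal-Friedman theorem, gap condition, $\Pi^1_1$-recursion, dilators, minimal bad sequences, leftmost branches, reverse mathematics}
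\subjclass[2020]{03B30, 06A07, 03F35}

\maketitle

\section{Introduction}

Consider finite rooted trees whose vertices carry labels from an ordinal~$\nu$. Write $q(t)$ for the label at the root of~$t$, and call the immediate subtrees of~$t$ its children. Embeddability with gap condition is defined by recursion: $s\leq t$ holds if we have $q(s)\leq q(t)$ and either the children of~$s$ embed into pairwise different children of~$t$, or $s$ itself embeds into a child of~$t$. The Kruskal-Friedman theorem states that this is a well partial order. In other words, no infinite sequence $t_0,t_1,\ldots$ is \emph{bad}, in the sense that $t_i\not\leq t_j$ holds for all $i<j$. The theorem is due to J.~Kruskal~\cite{kruskal} for $\nu=1$, to H.~Friedman for finite~$\nu$ (see~\cite{simpson85}), and to I.~\Kriz~\cite{kriz} in general.

A.~Freund~\cite{freund} has extended the theorem from trees to recursive data types and determined the strength of this extension in reverse mathematics. The case $\nu=1$ had been treated by Freund, M.~Rathjen and A.~Weiermann~\cite{frw}. Our aim is a simpler proof of Freund's result. To state it, we need some notions from these two papers, which go back to the dilators of J.-Y.~Girard~\cite{girard-dilators}.

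A function $f$ between partial orders is a \emph{quasi embedding} if $f(x)\leq f(y)$ implies $x\leq y$, and an \emph{embedding} if the two inequalities are equivalent. For finite subsets $a,b$ of a partial order, $a\leqf b$ means that each $x\in a$ satisfies $x\leq y$ for some $y\in b$.

\begin{definition}
A \emph{$\po$-dilator} is a functor~$W$ from the category of partial orders and quasi embeddings to itself, together with a finite set $\supp(\sigma)\subseteq X$ for each $\sigma\in W(X)$, such that the following holds for all quasi embeddings $f:X\to Y$:
\begin{enumerate}[label=(\roman*)]
\item the set $\supp(W(f)(\sigma))$ is the image of $\supp(\sigma)$ under~$f$,
\item if $f$ is an embedding, then so is $W(f)$, and any $\tau\in W(Y)$ with $\supp(\tau)\subseteq\rng(f)$ lies in the range of $W(f)$ (`support condition').
\end{enumerate}
It is \emph{normal} if $\sigma\leq\tau$ implies $\supp(\sigma)\leqf\supp(\tau)$. It is a \emph{$\wpo$-dilator} if it sends well partial orders to well partial orders.
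\end{definition}

\begin{definition}
Let $W$ be a normal $\po$-dilator. A partial order~$X$ with a bijection $\kappa:\nu\times W(X)\to X$ is a \emph{$\nu$-Kruskal fixed point} of~$W$ if we have
\begin{equation}\label{eq:fp}
\kappa(\alpha,\sigma)\leq\kappa(\beta,\tau)\ \Leftrightarrow\ \alpha\leq\beta\text{ and }\big(\sigma\leq\tau\text{ or }\kappa(\alpha,\sigma)\leq t\text{ for some }t\in\supp(\tau)\big).
\end{equation}
It is \emph{initial} if each $\nu$-Kruskal fixed point $(Y,\pi)$ of~$W$ admits exactly one quasi embedding $f:X\to Y$ with $f(\kappa(\alpha,\sigma))=\pi(\alpha,W(f)(\sigma))$ for all $\alpha$ and~$\sigma$.
\end{definition}

For $t=\kappa(\alpha,\sigma)$, we call $q(t):=\alpha$ the \emph{label} of~$t$ and the elements of $\supp(\sigma)$ its \emph{children}. Labelled trees arise when $W(X)$ consists of the finite multisets over~$X$. The \emph{uniform Kruskal-Friedman theorem for~$\nu$} is the assertion that the initial $\nu$-Kruskal fixed point of every normal $\wpo$-dilator is a well partial order.

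We work in second order arithmetic~\cite{simpson09}, where ordinals are countable well orders and $0$ denotes the least element. As in~\cite{freund}, a $\po$-dilator is coded by its restriction to finite orders, and this coding is left implicit (see \cite[Section~2]{frw}). It applies to the dilators that we construct, since these are computable in their parameters. The principle of \emph{$\Pi^1_1$-recursion along~$\nu$} provides, for each $\Pi^1_1$-formula~$\varphi$ with parameters, a set $Y\subseteq\nu\times\mathbb N$ with
\begin{equation}\label{eq:rec}
(\alpha,n)\in Y\ \Leftrightarrow\ \varphi(n,\alpha,Y_{<\alpha}),\qquad\text{where }Y_{<\alpha}:=\{(\beta,m)\in Y\,|\,\beta<\alpha\}.
\end{equation}
For $\nu>0$ it entails $\Pi^1_1$-comprehension and hence $\aca$. The chain antichain principle $\cac$ says that each infinite partial order has an infinite chain or antichain. We shall prove the following, where the principle in~(iii) is given by Definition~\ref{def:kriz}.

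\begin{theorem}\label{thm:main}
The theory $\rca+\cac$ proves that, for every well order $\nu>0$, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the uniform Kruskal-Friedman theorem for~$\nu$,
\item $\Pi^1_1$-recursion along~$\nu$,
\item \Kriz's minimality principle for~$\nu$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
If each of (i), (ii) and~(iii) is asserted for all well orders $\nu>0$, the resulting statements are equivalent over $\rca$.
\end{corollary}

The equivalence of (i) and~(ii) for infinite~$\nu$ is the main result of~\cite{freund} (Theorem~1.5). That paper also obtains the corollary and the equivalence with~(iii), where the latter is restricted by a finiteness condition. It leaves open whether the equivalence holds for all finite~$\nu$ and whether the finiteness condition can be omitted. Our arguments settle both points without extra work.

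Let us compare the proofs. In~\cite{freund}, the implication from (i) to~(ii) has three ingredients. A dilator on linear orders is converted into a normal $\wpo$-dilator by \cite[Section~5]{frw}. A system of collapsing functions is then mapped into the Kruskal fixed point. Finally, a theorem of Freund and Rathjen~\cite{fr} derives $\Pi^1_1$-recursion from the well foundedness of such systems, by an ordinal analysis of iterated admissible sets. We use none of the three. Instead, we write down a $\po$-dilator whose elements are finite attempts to build the set in~\eqref{eq:rec}. If this set does not exist, we have a $\wpo$-dilator. On the other hand, one induction shows that its fixed points contain a bad sequence (Lemma~\ref{lem:bad}).

For the converse, \cite{freund} refines the argument of \Kriz. A bad sequence is improved transfinitely often, and considerable care is needed to pass through limit stages and to bound the number of steps. We use $\Pi^1_1$-recursion only to define a set of finite objects, the `live states'. The desired bad sequence is then picked one entry at a time, and no distinction between successor and limit ordinals occurs.

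Several ideas come from earlier work. The splicing of bad sequences is due to C.~Nash-Williams~\cite{nash-williams} and, in the presence of gaps, to \Kriz. Our live states are modelled on the iterated well founded parts in W.~Buchholz's method of distinguished sets~\cite{buchholz}. The link between leftmost branches, bad sequences and $\Pi^1_1$-comprehension is due to A.~Marcone~\cite{marcone}. The use of search trees as dilators goes back to Girard and is central to~\cite{fr}. Lemma~\ref{lem:bad} is close in spirit to the treatment of Turing jumps by J.~Hirst~\cite{hirst} and by Marcone and A.~Montalb\'an~\cite{mm}. The routine Lemmas~\ref{lem:initial} and~\ref{lem:aca} and Proposition~\ref{prop:kriz-kf} are known from~\cite{freund}, and we include proofs to be self-contained. Apart from the coding of dilators, we rely on the following classical results only.
\begin{enumerate}[label=(\Alph*)]
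\item For a linear order~$Z$, let $\omega(Z)$ be the set of finite weakly decreasing sequences in~$Z$, ordered lexicographically. Over $\rca$, arithmetical comprehension holds if $\omega(Z)$ is well founded for every well order~$Z$ (see~\cite{girard87,hirst}).
\item The theory $\aca$ proves K\H{o}nig's lemma, Ramsey's theorem for pairs and Higman's lemma (see \cite[Sections~III.7 and~X.3]{simpson09}). So in $\aca$, any sequence in a well partial order has a weakly increasing subsequence, the same holds for sequences of finite subsets under~$\leqf$, and binary products of well partial orders are well partial orders.
\item Over $\aca$, each $\Sigma^1_1$-formula $\psi(Z)$ has the form $\exists c\in\mathbb N^{\mathbb N}\,\forall k\,\theta(Z\res k,c\res k)$ for a bounded formula~$\theta$, where $\res k$ selects the first $k$ values of a (characteristic) function. Further parameters are allowed (see \cite[Lemma~V.1.4]{simpson09}).
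\end{enumerate}

\section{Initial fixed points}

This section shows that the uniform Kruskal-Friedman theorem is meaningful over~$\rca$. The construction is the one from \cite[Section~2]{freund} and \cite[Section~3]{frw}.

\begin{lemma}[$\rca$]\label{lem:initial}
Each normal $\po$-dilator~$W$ has an initial $\nu$-Kruskal fixed point. Any such fixed point~$X$ admits a height function $h:X\to\mathbb N$, with $h(s)<h(t)$ whenever $s$ is a child of~$t$.
\end{lemma}
\begin{proof}
We define a set~$X$ of terms and a relation~$\leq$ simultaneously. A term is a triple $(\alpha,a,\sigma)$, where $\alpha<\nu$, where $a$ is a finite set of terms that is partially ordered by~$\leq$, and where $\sigma\in W(a)$ has support~$a$. For $s=(\alpha,a,\sigma)$ and $t=(\beta,b,\tau)$, we put $s\leq t$ if we have $\alpha\leq\beta$ and one of the following holds:
\begin{itemize}
\item $a\cup b$ is partially ordered, and the images of $\sigma,\tau$ in $W(a\cup b)$ satisfy $\sigma\leq\tau$,
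\item we have $s\leq t'$ for some $t'\in b$.
\end{itemize}
This is a recursion on the larger of the codes of $s$ and~$t$, with a side recursion on the code of~$t$. Put $h((\alpha,a,\sigma)):=\sup\{h(s)+1\,|\,s\in a\}$ and $X_n:=\{t\in X\,|\,h(t)<n\}$.

We show by $\Pi^0_1$-induction that each $X_n$ is partially ordered. If this holds for~$n$, the support condition identifies $X_{n+1}$ with $\nu\times W(X_n)$, and the definition of~$\leq$ on $X_{n+1}$ turns into~\eqref{eq:fp}. In particular, $\leq$ is reflexive. By normality and induction on~$h(t)$, we see that $s\leq t$ implies $h(s)\leq h(t)$, with strict inequality if the second alternative applies. So $s\leq t\leq s$ can only hold by the first alternative, which gives $s=t$. For transitivity, assume $r\leq s\leq t$ and use induction on $h(t)$. If both inequalities hold by the first alternative, then so does $r\leq t$. Otherwise there is a child $t'$ of~$t$ with $r\leq s\leq t'$ or, by normality, with $r\leq s'\leq t'$ for a child $s'$ of~$s$. We get $r\leq t'$ and hence $r\leq t$.

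It follows that $X$ is a $\nu$-Kruskal fixed point. Let $(Y,\pi)$ be another one. The equation $f(\kappa(\alpha,\sigma))=\pi(\alpha,W(f)(\sigma))$ determines $f$ on $X_{n+1}$ from $f$ on~$X_n$. If $f$ is an embedding on~$X_n$, then $W(f)$ is one on $W(X_n)$. As both orders satisfy~\eqref{eq:fp}, induction on $h(t)$ then yields $s\leq t\Leftrightarrow f(s)\leq f(t)$ on~$X_{n+1}$. Thus $X$ is initial. By the universal property, any other initial fixed point is isomorphic to $(X,\kappa)$ and inherits the function~$h$.
\end{proof}

\section{From $\Pi^1_1$-recursion to minimal bad sequences}

In this section we prove (ii)$\Rightarrow$(iii)$\Rightarrow$(i) in Theorem~\ref{thm:main}. The next two definitions are due to \Kriz~\cite[Definition~1.4 and Theorem~1.5]{kriz}.

\begin{definition}
A \emph{$\nu$-gap order} is a quasi order~$X$ with a label function $q:X\to\nu$ and a relation~$\ll$ such that
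\begin{enumerate}[label=(G\arabic*)]
\item $s\leq t$ implies $q(s)\leq q(t)$,
\item $r\leq s\ll t$ and $q(r)\leq q(t)$ imply $r\leq t$,
\item $s_0\ll\ldots\ll s_n$ with $n>0$ implies $s_0\ll s_n$, provided that the least label in this chain occurs at $s_0$ or at~$s_n$,
\item $\ll$ is well founded.
\end{enumerate}
The reflexive and transitive closure of $\ll$ is denoted by $\ll^*$. For infinite $M\subseteq\mathbb N$, a sequence $g:M\to X$ is \emph{regular} if its labels are weakly increasing.
\end{definition}

\begin{definition}\label{def:kriz}
\emph{\Kriz's minimality principle for~$\nu$} says that each bad sequence $f:\mathbb N\to X$ in a $\nu$-gap order admits a regular bad sequence $g:M\to X$ such that
\begin{enumerate}[label=(\alph*)]
\item $g(i)\ll^*f(i)$ holds for all $i\in M$,
\item no bad sequence $g':N\to X$ with $N\subseteq M$ has $g'(i)\ll g(i)$ for all $i\in N$.
\end{enumerate}
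\end{definition}

The version in~\cite{freund} requires, in addition, that each element has finitely many $\ll$-predecessors. This holds in the following proof, so that Theorem~\ref{thm:main} is valid for either version.

\begin{proposition}[$\rca$]\label{prop:kriz-kf}
\Kriz's minimality principle for~$\nu$ implies the uniform Kruskal-Friedman theorem for~$\nu$.
\end{proposition}
\begin{proof}
Let $(X,\kappa)$ be the initial fixed point of a normal $\wpo$-dilator~$W$. Put $s\ll t$ if there is a path $t=t_0,\ldots,t_n=s$ with $n>0$ in which each $t_{j+1}$ is a child of~$t_j$ and all labels are at least $\min\{q(s),q(t)\}$. The height function shows that this relation is decidable and satisfies~(G4). Condition~(G1) is part of~\eqref{eq:fp}, and (G3) holds by concatenation of paths. In the situation of~(G2), all labels on the path are at least~$q(r)$. Hence \eqref{eq:fp} leads from $r\leq t_{j+1}$ to $r\leq t_j$ and finally to $r\leq t$.

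If $X$ has a bad sequence, take $g:M\to X$ as in Definition~\ref{def:kriz} and write $g(i)=\kappa(\alpha_i,\sigma_i)$. Let $Y$ consist of the pairs $(i,s)$ such that $i\in M$ is minimal with $s\in\supp(\sigma_i)$. We order~$Y$ so that $(i,s)\mapsto s$ is an embedding into~$X$. As supports are finite, a bad sequence in~$Y$ would have a subsequence with strictly increasing first components. This is excluded by~(b), because $s\in\supp(\sigma_i)$ entails $s\ll g(i)$. So $Y$ and $W(Y)$ are well partial orders. By the support condition, all $\sigma_i$ come from $W(Y)$. We thus find $i<j$ in~$M$ with $\sigma_i\leq\sigma_j$. Regularity and~\eqref{eq:fp} give $g(i)\leq g(j)$, even though $g$ is bad.
\end{proof}

For the rest of this section, assume $\Pi^1_1$-recursion along $\nu>0$, and fix a bad sequence $f:\mathbb N\to X$ in a $\nu$-gap order. For $F\subseteq X$ we put $F_{\leq\gamma}:=\{r\in F\,|\,q(r)\leq\gamma\}$, and we define $F_{<\gamma}$ in the same way. Each entry of a bad sequence will be accompanied by a finite set of elements that it has to avoid. This set contains the earlier entries, but it is important that it may contain more.

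\begin{definition}
A \emph{state} is a triple $(F,i,t)$ with $t\ll^*f(i)$ and a finite set $F\subseteq X$, such that all $r\in F$ satisfy $q(r)\leq q(t)$ and $r\not\leq t$. Its label is~$q(t)$.
\begin{enumerate}[label=(\roman*)]
\item A state $(F',i',t')$ \emph{follows} $(F,i,t)$ if we have $F\cup\{t\}\subseteq F'$ and $i<i'$. A \emph{run} is an infinite sequence of states, each of which follows its predecessor.
\item The triples $(F_{\leq q(s)},i,s)$ with $s\ll t$ are \emph{derived} from the state $(F,i,t)$, and also from any run in which this state occurs.
\end{enumerate}
\end{definition}

By~(G2), derived triples are states. We now single out the \emph{live} states by recursion on their labels:
\begin{equation}\label{eq:live}
\parbox{.85\textwidth}{A state with label~$\alpha$ is live precisely if it is the first entry of a run from which no live state with label below~$\alpha$ is derived.}
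\end{equation}
The negation of this condition is $\Pi^1_1$ in the set of non-live states with smaller labels. So the set of live states exists by $\Pi^1_1$-recursion along~$\nu$. All further steps take place in $\aca$. Let us call a state or run \emph{clean} if no live state is derived from it.

\begin{lemma}\label{lem:clean}
There is a clean run.
\end{lemma}
\begin{proof}
Assume that there is none. A regular subsequence of~$f$ gives rise to a run, where we take the sets of earlier entries as first components. This run is not clean, so there is a live state. We shall show that each live state is followed by one that is live and clean. Iterating this step (and choosing minimal codes), we obtain a clean run after all.

Let $p=(F_0,i_0,t_0)$ be live, as witnessed by a run $(F_n,i_n,t_n)_{n\geq 0}$. Since the run $(F_n,i_n,t_n)_{n\geq 1}$ is not clean, some state $((F_n)_{\leq q(s)},i_n,s)$ with $n\geq 1$ and $s\ll t_n$ is live. By~\eqref{eq:live} we have $q(s)\geq q(t_0)$. All labels in $F_0\cup\{t_0\}$ are at most $q(t_0)$, so this live state follows~$p$.

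Among the live states that follow~$p$, choose $(F,i,t)$ such that $t$ is $\ll$-minimal. To see that it is clean, consider $s\ll t$. For $q(s)<q(t)$, the derived state is not live, by~\eqref{eq:live} applied to $(F,i,t)$. For $q(s)\geq q(t)$, the derived state equals $(F,i,s)$. It thus follows~$p$, and by minimality it is not live.
\end{proof}

\begin{theorem}[$\rca$]\label{thm:rec-kriz}
For $\nu>0$, the principle of $\Pi^1_1$-recursion along~$\nu$ implies \Kriz's minimality principle for~$\nu$.
\end{theorem}
\begin{proof}
Take a clean run $(F_n,i_n,t_n)_{n\geq 0}$ and put $g(i_n):=t_n$. This sequence is regular and bad, and it satisfies~(a). Assume that (b) fails. Subsequences of clean runs are clean runs, and any sequence in~$X$ has a regular subsequence. We may therefore assume that there is a regular bad sequence $s_0,s_1,\ldots$ with $s_n\ll t_n$ for all~$n$. Put $\gamma:=q(s_0)$ and
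\begin{equation*}
G_n:=(F_0)_{\leq\gamma}\cup(F_n)_{<\gamma}\cup\{s_0,\ldots,s_{n-1}\}.
\end{equation*}
The first two parts of~$G_n$ are contained in $(F_n)_{\leq q(s_n)}$, and $((F_n)_{\leq q(s_n)},i_n,s_n)$ is a state. As the $s_n$ form a regular bad sequence, it follows that $(G_n,i_n,s_n)_{n\geq 0}$ is a run. Its first entry is $((F_0)_{\leq\gamma},i_0,s_0)$. This state is derived from our clean run, and so it is not live.

By~\eqref{eq:live}, there must be a live state $((G_n)_{\leq\beta},i_n,r)$ with $r\ll s_n$ and $\beta=q(r)<\gamma$. But we have $(G_n)_{\leq\beta}=(F_n)_{\leq\beta}$. Also, $r\ll s_n\ll t_n$ and $q(r)<q(s_n)$ yield $r\ll t_n$ by~(G3). Hence this live state is derived from our clean run, which is impossible.
\end{proof}

\section{From the Kruskal-Friedman theorem to leftmost branches}

It remains to prove (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}. We first raise the base theory to $\aca$, in the same way as \cite[Lemmas~4.1 and~4.2]{freund}.

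\begin{lemma}[$\rca$]\label{lem:aca}
Arithmetical comprehension follows from either of the following assumptions:
\begin{enumerate}[label=(\alph*)]
\item $\cac$ and the uniform Kruskal-Friedman theorem for some $\nu>0$,
\item the uniform Kruskal-Friedman theorem for all $\nu>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In view of~(A), we consider a well order $Z\neq\emptyset$. For~(a), let $W(X)$ be the product order $Z\times X$ with an additional incomparable point~$*$. For~(b), take $\nu:=Z$ and let $W(X)$ be $X$ with such a point. Supports record the component in~$X$, if there is one. Both definitions yield normal $\wpo$-dilators. In case~(a), this is because any sequence $z_0,z_1,\ldots$ in~$Z$ has a weakly increasing subsequence, by $\cac$ applied to the order `$i\leq j$ and $z_i\leq z_j$' on indices.

We map $\omega(Z)$ into the initial fixed point by $e(\langle\rangle):=\kappa(0,*)$ and
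\begin{equation*}
e(z^\frown u):=\kappa(0,(z,e(u)))\ \text{ in case (a)},\qquad e(z^\frown u):=\kappa(z,e(u))\ \text{ in case (b)}.
\end{equation*}
By~\eqref{eq:fp} we have $e(z^\frown u)\not\leq e(\langle\rangle)$. Furthermore, $e(z^\frown u)\leq e(z'^\frown v)$ implies that we have $z\leq z'$ and $e(u)\leq e(v)$, or else $e(z^\frown u)\leq e(v)$. Since $v\leq z'^\frown v$ holds in $\omega(Z)$, induction on the length of the right-hand sequence shows that $e$ is a quasi embedding. Its codomain is a well partial order, and so $\omega(Z)$ is well founded.
\end{proof}

From now on we work in $\aca$ and fix $\nu>0$. For finite or infinite sequences $u,v$ over a partial order, $|u|$ is the length of~$u$, and $u\subseteq v$ means that $u$ is an initial segment of~$v$. We write $u\lft v$ if there is an $i<\min\{|u|,|v|\}$ with $u\res i=v\res i$ and $u(i)<v(i)$. This relation is transitive, and it persists when either sequence is extended. The Kleene-Brouwer relation `$v\subseteq u$ or $u\lft v$' between $u$ and~$v$ is a partial order.

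We shall consider sequences over $\omega+1=\mathbb N\cup\{\infty\}$, where $\infty$ serves as a default value. Fix a bijection $(\alpha,n,k)\mapsto\langle\alpha,n,k\rangle$ from $\nu\times\mathbb N\times\mathbb N$ to~$\mathbb N$, and say that the position $\langle\alpha,n,k\rangle$ has \emph{level}~$\alpha$. Let $u^\alpha$ result from~$u$ when all entries at positions of level above~$\alpha$ are replaced by~$\infty$. The level $\lev(u)$ of a finite sequence is the least $\alpha$ with $u=u^\alpha$.

\begin{definition}
A finite sequence $w$ with $\lev(w)=\beta$ is a \emph{rival} of a finite or infinite sequence~$u$ if we have $|w|\leq|u|$ and $w\lft u^\beta$, and if $w(i)=u(i)$ holds at all positions $i<|w|$ of level below~$\beta$. A branch $f$ of a tree $T\subseteq(\omega+1)^{<\omega}$ is \emph{leftmost} if no infinite $\subsetneq$-chain in~$T$ consists of rivals of~$f$ that all have the same level.
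\end{definition}

For $\nu=1$ this is the usual notion of leftmost branch. Fix a tree $T\subseteq(\omega+1)^{<\omega}$ that has the constant function~$\infty$ as a branch. Enumerate $T$ without repetitions as $w_0,w_1,\ldots$, such that each node comes after its proper initial segments. This ensures $|w_i|\leq i$. In particular, the question whether $w_i$ is a rival of~$u$ is decided by $u\res i$, for any $u$ with $|u|\geq i$. We put
\begin{equation*}
R(u):=\{w_i\,|\,i<|u|\text{ and $w_i$ is a rival of }u\}.
\end{equation*}
To certify that a branch is leftmost, one can map its rivals into a well partial order so that chains become bad sequences. Our dilator consists of the finite approximations to a branch with such a certificate.

\begin{definition}\label{def:attempt}
An \emph{attempt} over a partial order~$X$ is a pair $(u,\rho)$ of a node $u\in T$ and a function $\rho:R(u)\to X$ such that
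\begin{equation}\label{eq:attempt}
\rho(v)\not\leq\rho(w)\quad\text{whenever $v\subsetneq w$ lie in $R(u)$ and have the same level.}
\end{equation}
We identify $(u,\rho)$ with the sequence of pairs $(u(i),\rho(w_i))$ for $i<|u|$, where $\rho(w_i)$ is read as $*$ for $w_i\notin R(u)$. These pairs lie in the product order $(\omega+1)\times(X\cup\{*\})$, in which $*$ is a new point that is incomparable with~$X$. Let $W(X)$ be the set of attempts over~$X$, with $\supp((u,\rho)):=\rng(\rho)$ and
\begin{equation*}
\sigma\leq\tau\quad:\Leftrightarrow\quad(\tau\subseteq\sigma\text{ or }\sigma\lft\tau)\text{ and }\supp(\sigma)\leqf\supp(\tau).
\end{equation*}
For a quasi embedding $h:X\to Y$, put $W(h)((u,\rho)):=(u,h\circ\rho)$.
\end{definition}

Note that initial segments of attempts are attempts.

\begin{lemma}\label{lem:dilator}
We have defined a normal $\po$-dilator~$W$. If $T$ has no leftmost branch, then $W$ is a $\wpo$-dilator.
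\end{lemma}
\begin{proof}
The relation on $W(X)$ is the intersection of a partial order and a quasi order, and hence a partial order. Condition~\eqref{eq:attempt} is preserved by quasi embeddings, so that $W(h)$ is well defined. It is reflected by embeddings, which gives the support condition. A quasi embedding~$h$ is injective and reflects the order, so that $W(h)$ reflects the relations $\subseteq$ and $\lft$ and the comparison of supports. If $h$ is an embedding, these are preserved as well. Functoriality, the equation for supports and normality hold by definition.

Now assume that $X$ is a well partial order while $\sigma_0,\sigma_1,\ldots$ is bad in~$W(X)$. We show that $T$ has a leftmost branch. By~(B) we may assume $\supp(\sigma_m)\leqf\supp(\sigma_n)$ for all $m<n$. Then $\sigma_m\lft\sigma_n$ fails for all $m<n$. The initial segments of the~$\sigma_n$ form an infinite tree. If some node $\sigma$ had infinitely many immediate successors, we could find $n(0)<n(1)<\ldots$ and pairwise distinct entries $a_k$ with $\sigma^\frown a_k\subseteq\sigma_{n(k)}$. As the entries lie in a well partial order, we would get $a_k<a_l$ and thus $\sigma_{n(k)}\lft\sigma_{n(l)}$ for some $k<l$. So our tree is finitely branching.

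K\H{o}nig's lemma yields an infinite sequence whose finite initial segments are attempts. It amounts to a branch $f$ of~$T$ and a function $\rho:R(f)\to X$ with~\eqref{eq:attempt}. The set $R(f)$ contains all rivals of~$f$ in~$T$. An infinite chain of such rivals with the same level would be mapped to a bad sequence in~$X$. Hence $f$ is leftmost.
\end{proof}

The next lemma is the heart of the reversal. The idea is that $\kappa$ allows the fixed point to supply its own certificates.

\begin{lemma}\label{lem:bad}
Every $\nu$-Kruskal fixed point $(X,\kappa)$ of~$W$ contains a bad sequence.
\end{lemma}
\begin{proof}
In view of $R(w_j)\subseteq\{w_0,\ldots,w_{j-1}\}$, we can define $e:T\to X$ by recursion along our enumeration, setting
\begin{equation*}
e(u):=\kappa(\lev(u),\sigma_u)\qquad\text{with}\qquad\sigma_u:=(u,e\res R(u)).
\end{equation*}
This requires that $\sigma_u$ is an attempt (otherwise we assign some fixed value). Assume inductively that the requirement is met at $w_0,\ldots,w_{j-1}$. For $u,v$ among these nodes and $\alpha:=\lev(u)$, we claim that
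\begin{equation}\label{eq:key}
e(u)\leq e(v)\qquad\Rightarrow\qquad v\subseteq u\quad\text{or}\quad u\lft v^\alpha.
\end{equation}
We argue by induction on the index of~$v$ and distinguish the two alternatives in~\eqref{eq:fp}.

First assume $\sigma_u\leq\sigma_v$. If we have $\sigma_v\subseteq\sigma_u$, we get $v\subseteq u$. Otherwise, let $i$ be the position that witnesses $\sigma_u\lft\sigma_v$. We have $u\res i=v\res i$, so that $w_i$ is a rival of both $u$ and~$v$ or of neither. Hence the $i$-th entries of $\sigma_u$ and $\sigma_v$ have the same second component, and we must have $u(i)<v(i)$. Due to $u=u^\alpha$, we get $v^\alpha\res i=u\res i$. Together with $u(i)<v(i)\leq v^\alpha(i)$, this shows $u\lft v^\alpha$.

Now assume that $e(u)\leq e(w)$ holds for some $w\in R(v)$. The condition on labels in~\eqref{eq:fp} gives $\alpha\leq\lev(w)$, and the induction hypothesis gives $w\subseteq u$ or $u\lft w^\alpha$.
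\begin{itemize}
\item For $\lev(w)=\alpha$ we have $w^\alpha=w\lft v^\alpha$, since $w$ is a rival of~$v$. Either possibility then yields $u\lft v^\alpha$.
\item For $\lev(w)>\alpha$ we cannot have $w\subseteq u$, so that $u\lft w^\alpha$ holds. The rival~$w$ agrees with $v$ on all levels up to~$\alpha$. This means $w^\alpha\subseteq v^\alpha$, and we obtain $u\lft v^\alpha$ once again.
\end{itemize}

Thus \eqref{eq:key} is proved. If $u\subsetneq v$ have the same level~$\alpha$, then we have $v^\alpha=v$, and the conclusion of~\eqref{eq:key} is false. So we get $e(u)\not\leq e(v)$. This shows that $\sigma_{w_j}$ is an attempt, which completes the induction on~$j$. It also shows that $e$ maps the nodes $\langle\rangle,\langle\infty\rangle,\langle\infty,\infty\rangle,\ldots$ of level~$0$ to a bad sequence.
\end{proof}

Given the uniform Kruskal-Friedman theorem for~$\nu$, the last lemma tells us that $W$ is no $\wpo$-dilator. By Lemma~\ref{lem:dilator}, it follows that $T$ has a leftmost branch. All that is left is to choose a suitable tree.

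\begin{theorem}[$\aca$]\label{thm:kf-rec}
The uniform Kruskal-Friedman theorem for $\nu>0$ implies $\Pi^1_1$-recursion along~$\nu$.
\end{theorem}
\begin{proof}
Given a $\Pi^1_1$-formula~$\varphi$, use~(C) to write
\begin{equation*}
\neg\varphi(n,\alpha,Z)\quad\Leftrightarrow\quad\exists c\in\mathbb N^{\mathbb N}\,\forall k\,\theta(n,\alpha,Z\res k,c\res k).
\end{equation*}
We call any such $c$ a witness against $\varphi(n,\alpha,Z)$. A function $f:\mathbb N\to\omega+1$ has columns $f_{\alpha,n}(k):=f(\langle\alpha,n,k\rangle)$ and determines the set
\begin{equation*}
Y(f):=\{(\alpha,n)\in\nu\times\mathbb N\,|\,f_{\alpha,n}(0)=\infty\}.
\end{equation*}
Say that $f$ is \emph{sound} if each column $f_{\alpha,n}$ is either constantly~$\infty$ or a witness against $\varphi(n,\alpha,Y(f)_{<\alpha})$. This is a $\Pi^0_1$-condition. So the sound functions are the branches of a tree~$T$, and the constant function~$\infty$ is among them. As we have just seen, $T$ has a leftmost branch~$f$. We verify~\eqref{eq:rec} for $Y:=Y(f)$.

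For $(\alpha,n)\notin Y$, the column $f_{\alpha,n}$ is a witness against $\varphi(n,\alpha,Y_{<\alpha})$. Now assume that we have $(\alpha,n)\in Y$ while there is a witness $c$ against $\varphi(n,\alpha,Y_{<\alpha})$. Let $g$ result from $f^\alpha$ when the column $f_{\alpha,n}$, which is constantly~$\infty$, is replaced by~$c$. Then $g$ agrees with $f$ on all levels below~$\alpha$, so that $Y(g)_{<\beta}=Y_{<\beta}$ holds for $\beta\leq\alpha$. As the columns of~$g$ above level~$\alpha$ are constantly~$\infty$, it follows that $g$ is sound. We also have $g\lft f^\alpha$. Hence all sufficiently long initial segments of~$g$ lie in~$T$, have level~$\alpha$ and are rivals of~$f$. This contradicts the choice of~$f$.
\end{proof}

We can now assemble the results from the introduction. Theorem~\ref{thm:rec-kriz} and Proposition~\ref{prop:kriz-kf} give (ii)$\Rightarrow$(iii)$\Rightarrow$(i) over $\rca$, and Theorem~\ref{thm:kf-rec} gives (i)$\Rightarrow$(ii) over~$\aca$. Part~(a) of Lemma~\ref{lem:aca} then yields Theorem~\ref{thm:main}, while part~(b) yields Corollary~\ref{cor:main}.

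Finally, we note that $\cac$ was used in Lemma~\ref{lem:aca}(a) only. P.~Uftring~\cite{uftring} has shown that statement~(i) for $\nu=1$ implies $\Pi^1_1$-comprehension over $\rca$ alone. The term system from Lemma~\ref{lem:initial} for $\nu=1$ is a suborder of the one for any $\nu>0$. If one invokes Uftring's theorem in place of Lemma~\ref{lem:aca}, one can thus omit $\cac$ from Theorem~\ref{thm:main}.

\end{document}
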